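\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\lf}{\mathrm{lf}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Simplicial volume of manifolds cut along amenable hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the locally finite simplicial volume of a manifold without boundary is unchanged by cutting along any locally finite family of closed, $\pi_1$-injective hypersurfaces with amenable fundamental groups. This proves the cutting-off theorem stated by Gromov. The Lipschitz simplicial volume has the same property for finite families, but not for infinite ones. No assumption on higher homotopy groups is needed, and $\pi_1$-injective boundary is allowed.
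\end{abstract}

\section{Introduction}

The \emph{simplicial volume} of an oriented $n$-manifold $M$, introduced by Gromov \cite{G}, is
\[
\|M,\partial M\|=\inf\{|c|_1 : c\in C_n^{\lf}(M,\partial M)\text{ is a fundamental cycle}\}\in[0,\infty].
\]
Here $c$ is a locally finite real singular chain and $|c|_1$ is the sum of the absolute values of its coefficients. We write $\|M\|$ if $\partial M=\emptyset$. When $M$ carries a metric, one can restrict the infimum to \emph{Lipschitz} cycles, whose simplices have a common Lipschitz constant. This gives the \emph{Lipschitz simplicial volume} $\|M,\partial M\|_{\Lip}$ \cite{G,LS}.

One of the few general ways to compute these invariants is to cut a manifold into pieces. We keep the following notation throughout. Let $n\geq 2$ and let $W$ be an oriented $n$-manifold, not necessarily compact or connected. Choose finitely or infinitely many disjoint pairs of compact components of $\partial W$, and glue each pair by an orientation-reversing homeomorphism. We obtain a manifold $M$ and a locally finite family of closed hypersurfaces $V_j\subset M$, and $W$ is $M$ cut along $V=\bigcup_jV_j$. Note that $\|W,\partial W\|$ is the sum of the simplicial volumes of the components of $W$. The compact case is classical.

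\begin{thm}[\cite{G,BBFIPP}; see also \cite{Ku}]
If $W$ is compact, all components of $\partial W$ have amenable fundamental groups, and the $V_j$ are $\pi_1$-injective in $M$, then $\|M,\partial M\|=\|W,\partial W\|$.
\end{thm}

Capovilla \cite{Ca} showed that the components which are not glued need only be $\pi_1$-injective, provided that $W$ and $\partial W$ are aspherical. For non-compact manifolds the closest result to ours is due to Strza\l kowski.

\begin{thm}[{\cite[Theorem 1.5]{S}}]\label{thm:S}
Let $W$ consist of two Riemannian manifolds, glued to each other along a connected $V$. If $\pi_1(V)$ has amenable image in $\pi_1(M)$, then $\|M,\partial M\|\leq\|W,\partial W\|$. Equality holds if $\pi_1(V)$ is amenable and injects into $\pi_1(M)$, and in addition either
\begin{itemize}
\item $V$ is aspherical, or
\item $\pi_k(V)=0$ for $2\leq k\leq n-2$, and the fundamental group of each component of $\partial M$ has amenable image in $\pi_1(M)$.
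\end{itemize}
For a bi-Lipschitz gluing the same is true of the Lipschitz simplicial volume.
\end{thm}

This leaves out hypersurfaces as simple as $S^2\times S^1$, even when $\partial M=\emptyset$. For infinitely many hypersurfaces, Heuer and L\"oh \cite{HL} proved additivity for connected sums of closed manifolds arranged along a ray. A general statement, Theorem \ref{thm:gromov} below, appears in \cite[Section 4.2]{G}. As pointed out in \cite{S}, Gromov only indicates an argument, and no proof of its second part was known. We are not aware of a later one.

Call a locally finite family of disjoint compact connected submanifolds $Z_j\subset M$ an \emph{amenable family} if every $\pi_1(Z_j)$ has amenable image in $\pi_1(M)$ and, for each compact $K\subset M$, almost every $\pi_1(Z_j)$ has amenable image in $\pi_1(M\setminus K)$. The second condition is Gromov's amenability at infinity. Both hold if the groups $\pi_1(Z_j)$ are amenable. Our main result is the following.

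\begin{thm}\label{thm:main}
Let $M$ be obtained from $W$ by finitely or infinitely many gluings as above.
\begin{enumerate}
\item If $(V_j)$ is an amenable family, then $\|M,\partial M\|\leq\|W,\partial W\|$.
\item Suppose that every $\pi_1(V_j)$ is amenable and injects into $\pi_1(M)$. Then
\[
\|M,\partial M\|=\|W,\partial W\|,
\]
provided that at least one of the following holds:
\begin{enumerate}
\item for each component $S$ of $\partial M$ the kernel of $\pi_1(S)\to\pi_1(M)$ is amenable;
\item $\pi_k(V_j)=0$ for all $j$ and all $2\leq k\leq n-2$.
\end{enumerate}
\item If there are finitely many $V_j$, the manifold $W$ is Riemannian and the gluings are bi-Lipschitz, then \textup{(1)} and \textup{(2)} also hold for the Lipschitz simplicial volume.
\end{enumerate}
\end{thm}

Condition (a) holds whenever $\partial M$ is empty or $\pi_1$-injective, and condition (b) holds whenever $n\leq3$. In these cases there is no extra hypothesis. Both alternatives of Theorem \ref{thm:S} fall under (b). Under (a) the result also removes the asphericity assumptions from Capovilla's theorem. We do not know whether equality persists when (a) and (b) both fail, which requires $n\geq4$ and a boundary component with non-amenable kernel.

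\begin{thm}[Gromov's cutting-off theorem]\label{thm:gromov}
Let $N$ be a smooth oriented $n$-manifold without boundary, and let $Z$ be the union of an amenable family of smooth submanifolds $Z_j$. Then $\|N\setminus Z\|\geq\|N\|$. If the $Z_j$ are closed $\pi_1$-injective hypersurfaces, then $\|N\setminus Z\|=\|N\|$.
\end{thm}

\begin{cor}
Let $n\geq3$ and let $M$ be a connected sum, in any pattern, of countably many oriented $n$-manifolds $M_i$, formed along locally finite families of balls in their interiors. The $M_i$ may be non-compact and may have arbitrary boundary. Then $\|M,\partial M\|=\sum_i\|M_i,\partial M_i\|$.
\end{cor}

\begin{proof}
Spheres satisfy (b), and a ball has simplicial volume zero. So Theorem \ref{thm:main} shows first that removing the balls does not change $\|M_i,\partial M_i\|$, and then gives the formula.
\end{proof}

The method also applies to gluings along parts of the boundary. In \cite[Theorem 1]{Ca} the next inequality is obtained, under further hypotheses, up to a factor depending on $n$.

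\begin{thm}\label{thm:partial}
Let $W'$ be a compact oriented $n$-manifold with $\pi_1$-injective boundary. Let $M'$ be an oriented manifold obtained by gluing disjoint pairs of compact connected $(n-1)$-submanifolds of $\partial W'$, whose fundamental groups are amenable and inject into that of $W'$. Then $\|W',\partial W'\|\leq\|M',\partial M'\|$.
\end{thm}

\begin{remark}
Part (3) of Theorem \ref{thm:main} fails in both directions for infinite families. Integration of the volume form shows that a manifold of infinite volume has infinite Lipschitz simplicial volume. Thus $\|\mathbb R^n\|_{\Lip}=\infty$, although the spheres of integer radius cut $\mathbb R^n$ into compact pieces of simplicial volume zero. Conversely, a cusped hyperbolic manifold of finite volume has finite Lipschitz simplicial volume \cite[Theorem 1.8]{LS}. For $n\geq3$, cut it along the boundaries of infinitely many disjoint balls which tend to infinity, each boundary having area at least $1$. The outer piece has boundary of infinite area, so its Lipschitz simplicial volume is infinite.

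Compactness of the $V_j$ cannot be dropped from (2) either. We have $\|\mathbb R^2\|=0$ by (1), while a half-plane has infinite simplicial volume because $\|\mathbb R\|=\infty$.
\end{remark}

Several ingredients of the proof are known. Averaging over Whitehead towers is due to Ivanov \cite{I}, and projecting a simplex to its barycentre in a Bass--Serre tree comes from \cite{G,BBFIPP}. Averaged retractions are used in \cite{S}, and truncation of a cycle with small tail is used in \cite{HL}. We add a relative form of Ivanov's averaging which has norm one without any assumption on higher homotopy groups. It yields a cutting estimate for pairs, with a constant depending only on $n$. Applying this estimate to suitable pairs near infinity is what allows infinitely many cuts.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} sets up notation and constructs averaged cones. Section \ref{sec:sub} proves subadditivity and the inequality in Theorem \ref{thm:gromov}. Section \ref{sec:finite} contains the cutting estimate, from which we deduce Theorem \ref{thm:main} for finite families and Theorem \ref{thm:partial}. Section \ref{sec:infinite} treats infinite families and completes the proof of Theorem \ref{thm:gromov}.

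\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Manifolds are topological and second countable, and submanifolds are locally flat. The letter $C$ denotes a constant which depends only on $n$ and may change from one occurrence to the next. Chains are finite unless they are called locally finite. A locally finite relative $n$-cycle is fundamental exactly when it has local degree one at every interior point.

We identify $C_k(X,Y)$ with the span of the singular simplices not contained in $Y$. In particular, for $a\in C_n(X,Y)$ the faces lying in $Y$ do not contribute to $|\partial a|_1$. The bounded cochains vanishing on $Y$ form $C_b^k(X,Y)$. For every $a\in C_n(X,Y)$, cycle or not, the Hahn--Banach theorem gives
\begin{equation}\label{eq:HB}
\inf_{w\in C_{n+1}(X,Y)}|a+\partial w|_1=\sup\{\varphi(a):\varphi\in C_b^n(X,Y),\ \delta\varphi=0,\ \|\varphi\|\leq1\}.
\end{equation}
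Cochains on a connected manifold are identified with invariant cochains on its universal cover.

In the setting of Theorem \ref{thm:main}(3) we give $M$ the induced length metric. The map $W\to M$ is $1$-Lipschitz, and a simplex disjoint from $V$ has the same Lipschitz constant in $W$ and in $M$. Both spaces are locally bi-Lipschitz to a half-space, so a simplex with Lipschitz boundary is homotopic, relative to its boundary, to a Lipschitz simplex. Apply this face by face, keeping Lipschitz faces fixed and keeping boundary faces in the boundary. This gives the following standard fact (compare \cite[Proposition 2.5]{S}).

\begin{lemma}\label{lem:lip}
Let $N$ be $M$ or $W$, and let $a\in C_n(N,\partial N)$ have Lipschitz boundary. Then there is $w$ such that $a+\partial w$ is Lipschitz and $|a+\partial w|_1\leq|a|_1$.
\end{lemma}

For a set $S$ let $\cM(S)=\ell^\infty(S)^*$. This space contains the finite linear combinations of elements of $S$, and it contains $\cM(S')$ for $S'\subset S$. A \emph{mean} on $S$ is a positive element of norm one. A bounded map $T\colon S\to\cM(S')$ defines an operator $\varphi\mapsto\varphi T$ from $\ell^\infty(S')$ to $\ell^\infty(S)$, by $(\varphi T)(s)=\langle Ts,\varphi\rangle$. Its adjoint extends $T$ to $\cM(S)$ with the same bound. Identities between such extensions can be checked on elements of $S$.

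We write $\cM_k(E)$ when $S$ is the set of singular $k$-simplices of a space $E$. These spaces form a chain complex, which we augment by the empty simplex $\emptyset$ in degree $-1$. Chain maps into it are understood to fix $\emptyset$.

\subsection{Averaged cones}
Let $E$ be a simply connected space, let $F\subset E$ be a path-connected subset with amenable fundamental group, and let $x\in F$. A \emph{marked $k$-simplex} is a pair $s=(\sigma,A)$, where $\sigma$ is a singular $k$-simplex of $E$ and $A$ is a possibly empty set of vertices of $\Delta^k$ whose span $\Delta^A$ is mapped into $F$. Faces inherit the marking. A \emph{cone} over $s$ is a marked $(k+1)$-simplex whose $0$-th face is $s$ and whose $0$-th vertex is marked and mapped to $x$.

\begin{lemma}\label{lem:cone}
One can assign to each marked $k$-simplex $s$, for $-1\leq k\leq n$, a mean $h(s)$ on the set of cones over $s$, so that $\partial_{i+1}h(s)=h(\partial_is)$ for $0\leq i\leq k$.
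\end{lemma}

\begin{proof}
For a map $j\colon L\to K$ of connected Kan complexes, let $S(j)$ consist of the triples $(\sigma,A,\lambda)$ where $\sigma$ is a simplex of $K$, $A$ is a set of its vertices, and $\lambda$ is a simplex of $L$ with $j(\lambda)=\sigma|_{\Delta^A}$. If $A=\emptyset$ then $\lambda$ is empty. For the inclusion of the singular complex of $F$ into that of $E$, these are the marked simplices.

A commutative square from $j'\colon L'\to K'$ to $j$ induces a map $q\colon S(j')\to S(j)$. Call the square \emph{split} if there are means $m_s$ on the fibres $q^{-1}(s)$, for $\dim s\leq n$, with $\partial_im_s=m_{\partial_is}$. Integrating one system of means against the other shows that a composite of split squares is split.

Recall that, for an abelian group $\pi$, the simplicial group $K(\pi,r)$ has the cocycle group $Z^r(\Delta^k;\pi)$ as its set of $k$-simplices \cite{May}. We claim that the following squares are split, where $r\geq1$:
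\begin{itemize}
\item[(i)] $K'=K$, and $L'\to L$ is the universal covering, with $\pi_1(L)$ amenable;
\item[(ii)] $K'=K$, and $L'\to L$ is a principal $K(\pi,r)$-fibration;
\item[(iii)] $L'=L$, and $K'\to K$ is a principal $K(\pi,r)$-fibration.
\end{itemize}
The fibre over a $k$-simplex $(\sigma,A,\lambda)$ is a torsor under a group $G_{k,A}$. In the three cases this group is
\[
\pi_1(L),\qquad Z^r(\Delta^A;\pi),\qquad Z^r(\Delta^k,\Delta^A;\pi),
\]
except that in the first two it is trivial when $A=\emptyset$. The face maps are equivariant with respect to the restriction homomorphisms. An invariant mean on a group transfers to a torsor independently of the base point. So it suffices to find invariant means on the $G_{k,A}$ that are compatible with restriction.

In case (i) we fix one two-sided invariant mean. In the other cases let $G$ be the group attached to a simplex with $n+1$ marked and $n+1$ unmarked vertices. Regard cocycles as alternating, so that the permutations preserving the marking act on $G$. Choose an invariant mean on the abelian group $G$, and average it over these permutations. An embedding of $\Delta^k$ as a face, with exactly $A$ going to marked vertices, gives a restriction $G\to G_{k,A}$. It is onto, because on a union of two faces every cocycle of positive degree is a coboundary and therefore extends. The image of our mean is thus invariant, and by symmetry it does not depend on the embedding. These means are compatible, which proves the claim.

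Start with the singular complexes of $F\subset E$. Using (i) and (ii), climb the Whitehead tower of $L$ until $L$ is $n$-connected. Then climb the Whitehead tower of $K$, using (iii), until $K$ is $n$-connected. At each step $j$ lifts, since the obstruction lies in $H^{r+1}(L;\pi)$ with $r+1\leq n$. Let $q$ and $m_s$ belong to the composite square.

For the final map $L\to K$, choose a vertex $x'$ of $L$ over $x$. We define cones $c(t)$ with apex $x'$ and $\partial_{i+1}c(t)=c(\partial_it)$ by induction on $\dim t\leq n$. The boundary of $c(t)$ is prescribed. If all vertices are marked, fill it in $L$. Otherwise the marked face is already defined, and we fill the boundary in $K$. Finally let $h(s)$ be the image of $m_s$ under $q\circ c$.
\end{proof}

Forgetting the markings, we get $\partial h+h\partial=\id$. Marking all vertices, or none, gives the following consequence.
\begin{equation}\label{eq:fill}
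\begin{minipage}{0.85\textwidth}
For $k\leq n$, every cycle in $\cM_k(F)$ bounds an element of $\cM_{k+1}(F)$ of no larger norm. The same holds with $E$ in place of $F$.
\end{minipage}
\end{equation}

Now let a group $\Gamma$ act freely on $E$. Let $\cF$ be an invariant, possibly empty, family of disjoint path-connected subsets with amenable fundamental groups. Call a simplex \emph{full} if, for every $F\in\cF$, the face spanned by its vertices in $F$ lies in $F$. Faces of full simplices are full.

For $x\in F\in\cF$ apply Lemma \ref{lem:cone} to full simplices, marking the vertices that lie in $F$. For any other point $x$ apply it with $F=\{x\}$, marking nothing. Do this for one point in each orbit and translate. We obtain operators $h_x$ that send full simplices of dimension at most $n$ to means on full simplices, and satisfy
\[
\partial h_x+h_x\partial=\id,\qquad \gamma h_x=h_{\gamma x}\gamma,\qquad h_x\cM_*(F)\subset\cM_*(F)\ \text{ if }x\in F\in\cF.
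\]

Next let $\cZ$ be an invariant family of disjoint non-empty subsets of $E$ with amenable stabilizers. Each $e\in\cZ$ carries a mean invariant under its stabilizer, and we choose these means equivariantly. Let $h_e$ be the average of $h_x$ over $x\in e$. It has the same three properties, the last one when $e\subset F$. If each $\xi_i$ is a point of $E$ or a member of $\cZ$, put
\[
h[\xi_1,\dots,\xi_r]=\frac1{r!}\sum_{\tau\in\Sigma_r}\sgn(\tau)\,h_{\xi_{\tau(1)}}\cdots h_{\xi_{\tau(r)}}.
\]
This operator has norm at most one and vanishes if two entries agree. When its values have degree at most $n+1$, it satisfies
\begin{equation}\label{eq:bd}
\partial h[\xi_1,\dots,\xi_r]=\sum_{l=1}^r(-1)^{l-1}h[\xi_1,\dots,\widehat{\xi_l},\dots,\xi_r]+(-1)^rh[\xi_1,\dots,\xi_r]\partial .
\end{equation}

\subsection{Bounded homotopies}

\begin{lemma}\label{lem:htpy}
Let $E$, $\Gamma$ and $\cF$ be as above. Let $T\colon C_k(E)\to\cM_k(E)$, $k\leq n$, be an equivariant chain map of norm at most $C$ which maps $C_*(F)$ into $\cM_*(F)$ for every $F\in\cF$. Then $T-\id=\partial H+H\partial$ for an equivariant $H$ of norm at most $C$ which maps $C_*(F)$ into $\cM_*(F)$ for every $F\in\cF$. Moreover, $H\sigma=0$ whenever $T$ fixes $\sigma$ and all its faces.
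\end{lemma}

\begin{proof}
Put $H\emptyset=0$ and proceed by induction on dimension, treating one simplex $\sigma$ in each orbit. The element $T\sigma-\sigma-H\partial\sigma$ is a cycle. Let $H\sigma$ be a filling of it given by \eqref{eq:fill}, taken in $F$ if $\sigma$ lies in some $F\in\cF$.
\end{proof}

\section{Amenable families and subadditivity}\label{sec:sub}

Both subadditivity statements are consequences of the following.

\begin{prop}\label{prop:sub}
Let $Z$ be the union of an amenable family $(Z_j)$ in the interior of $M$. Suppose that $c+d$ is a locally finite fundamental cycle of $(M,\partial M)$, where $d$ is supported in $Z$. Then $\|M,\partial M\|\leq|c|_1$. If the family is finite and $c$ is Lipschitz, then $\|M,\partial M\|_{\Lip}\leq|c|_1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and its Lipschitz version]
Let $c$ be the image in $M$ of a fundamental cycle of $W$. The part of $\partial c$ in $V_j$ is a sum of two fundamental cycles of $V_j$ with opposite orientations, so it bounds in $V_j$. Hence $c+d$ is a fundamental cycle for some $d$ supported in $V$, and Proposition \ref{prop:sub} applies.
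\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:gromov}]
Choose disjoint compact regular neighbourhoods $P_j$ of the $Z_j$ that form a locally finite family, and let $P$ be their union. This family is again amenable. From a fundamental cycle of $N\setminus Z$ delete the simplices contained in $\Int P$, and call the result $c$.

The chain $c$ is locally finite in $N$. Indeed, a simplex of $c$ that meets a compact set $K$ meets either $K\setminus\Int P$ or the boundary of one of the finitely many $P_j$ that meet $K$. These are compact subsets of $N\setminus Z$. The boundary of $c$ lies in $P$, and $c$ has local degree one outside $P$. So $c$ represents the image of the fundamental class in $H_n^{\lf}(N,P)$, and $c+d$ is a fundamental cycle for some $d$ supported in $P$. Proposition \ref{prop:sub} gives $\|N\|\leq|c|_1$.
\end{proof}

We deduce the proposition from an estimate for finite chains. It combines Gromov's amenable reduction (compare \cite[Proposition 3.3]{S}) with the uniform boundary condition of \cite{MM}.

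\begin{lemma}\label{lem:red}
Let $X$ be a manifold and let $Y,Z\subset X$ be disjoint. Suppose that the fundamental group of each path component of $Z$ has amenable image in that of $X$. For $a\in C_n(X,Y)$ and $\eps>0$ there is $w\in C_{n+1}(X,Y)$ with
\[
|a+\partial w|_1\leq|a\bmod Z|_1+C|\partial a|_1+\eps,
\]
where $a\bmod Z$ is obtained from $a$ by deleting the simplices contained in $Z$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
We may assume that $|c|_1<\infty$. Write $d=\sum_jd_j$ with $d_j$ a finite chain in $Z_j$. Since $c+d$ is a relative cycle, $\sum_j|\partial d_j|_1\leq(n+1)|c|_1$. By assumption there is a locally finite family of open sets $U_j\supset Z_j$ such that $\pi_1(Z_j)$ has amenable image in $\pi_1(U_j)$. Lemma \ref{lem:red}, applied in $U_j$ with $Y=\emptyset$, gives chains $d_j'=d_j+\partial w_j$ with $w_j$ in $U_j$ and $\sum_j|d'_j|_1<\infty$.

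Fix $\eps>0$. Choose $J$ and a finite part $c_0$ of $c$ so that
\[
t=(c-c_0)+\sum_{j>J}d_j'
\]
has norm less than $\eps$, and put $a=c_0+\sum_{j\leq J}d_j$. Then $a+t$ is a fundamental cycle, so $|\partial a|_1\leq(n+1)\eps$ in $C_{n-1}(M,\partial M)$. Lemma \ref{lem:red} with $Y=\partial M$ gives $w$ with $|a+\partial w|_1\leq|c|_1+C\eps$. The fundamental cycle $a+\partial w+t$ therefore has norm at most $|c|_1+C\eps$.

For a finite family we can take $t=c-c_0$. If $c$ is Lipschitz, then so are $t$ and $\partial a=-\partial t$, and we finish by applying Lemma \ref{lem:lip} to $a+\partial w$.
\end{proof}

Lemma \ref{lem:red} rests on an operator which we shall use again in Section \ref{sec:finite}.

\begin{lemma}\label{lem:T}
Let $\Gamma$ act freely on a simply connected space $E$, and let $\cZ$ be an invariant family of disjoint non-empty subsets with amenable stabilizers. There is an equivariant chain map $T\colon C_k(E)\to\cM_k(E)$, $k\leq n+1$, of norm at most one, which
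\begin{itemize}
\item fixes every simplex with no vertex in $\bigcup\cZ$;
\item kills every simplex with two vertices in the same member of $\cZ$;
\item sends each point of $e\in\cZ$ to a mean on $e$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the averaged cones with $\cF=\emptyset$. Suppose that the vertices of $\sigma$ in $\bigcup\cZ$ lie, in order, in $e_1,\dots,e_r$. Let $\sigma_0$ be the possibly empty face spanned by the other vertices. Put $T\sigma=\pm h[e_1,\dots,e_r]\sigma_0$, with the sign of the shuffle that moves these $r$ vertices to the front. This is a chain map by \eqref{eq:bd}, and the three properties are immediate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:red}]
We may assume that $X$ is connected. Apply Lemma \ref{lem:T} to its universal cover and the path components of the preimage of $Z$. Let $H$ be given by Lemma \ref{lem:htpy} with $\cF=\emptyset$. It vanishes on simplices lying over $Y$. For a cocycle $\varphi\in C^n_b(X,Y)$ of norm at most one we get
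\[
\varphi(a)=(\varphi T)(a)-(\varphi H)(\partial a)\leq|a\bmod Z|_1+C|\partial a|_1 .
\]
Now apply \eqref{eq:HB}.
\end{proof}

\section{Superadditivity I: cutting a finite chain}\label{sec:finite}

Let $X$ be a manifold and let $G\subset X$ be a bicollared hypersurface, closed as a subset, with $G\cap\partial X=\partial G$. Let $p\colon X_G\to X$ be the natural map from $X$ cut along $G$. We say that a chain \emph{does not cross} $G$ if all its simplices lift to $X_G$.

Let $Y$ be $G$, or $G\cup\partial X$, or an open set containing $G$, and put $B=p^{-1}(Y)$. A simplex not contained in $G$ has at most one lift, since $p$ is locally injective and is injective over $X\setminus G$. So $C_*(X_G,B)$ is isometrically the subcomplex of $C_*(X,Y)$ formed by the chains that do not cross $G$. By excision, this inclusion is an isomorphism on homology.

\begin{prop}\label{prop:cut}
Suppose that the components of $G$ have amenable fundamental groups and that $p$ is $\pi_1$-injective on each component of $X_G$. Suppose also that one of the following holds:
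\begin{itemize}
\item[\textup{(A)}] for each path component $B'$ of $B$ the kernel of $\pi_1(B')\to\pi_1(X_G)$ is amenable;
\item[\textup{(B)}] $X$ is oriented of dimension $n\geq3$, $\partial G=\emptyset$, $Y=G\cup\partial X$, and the components of $G$ are $\pi_1$-injective and have $\pi_k=0$ for $2\leq k\leq n-2$.
\end{itemize}
Let $a\in C_n(X,Y)$ be a chain whose boundary does not cross $G$, and let $\eps>0$. Then there is $w\in C_{n+1}(X,Y)$ such that $a+\partial w$ does not cross $G$ and
\[
|a+\partial w|_1\leq|a|_1+C|\partial a|_1+\eps .
\]
\end{prop}

Recall from the theory of graphs of groups that the assumption on $p$ holds whenever the components of $G$ are $\pi_1$-injective.

\begin{proof}[Proof of Theorem \ref{thm:main}(2) for finite families, and of its Lipschitz version]
Take $X=M$, $G=V$ and $Y=V\cup\partial M$, so that $B=\partial W$. Condition (a) gives (A). Condition (b) gives (B) if $n\geq3$, while for $n=2$ condition (a) always holds.

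Let $c$ be a fundamental cycle of $M$ with $|c|_1<\infty$. Write $c=a+t$, where $a$ is a finite part of $c$ containing all simplices that meet $V$, and $|t|_1<\eps$. Then $\partial a=-\partial t$ does not cross $V$ and has norm at most $(n+1)\eps$. By Proposition \ref{prop:cut} there is $w$ such that $a+\partial w+t$ lifts to a relative cycle of $W$ of norm at most $|c|_1+C\eps$. It has the same local degrees as $c$, so it is fundamental. If $c$ is Lipschitz, apply Lemma \ref{lem:lip} in $W$ to $a+\partial w$. The reverse inequalities were proved in Section \ref{sec:sub}.
\end{proof}

In case (a) this argument uses only that $W\to M$ is $\pi_1$-injective on each component. For finite families it therefore also covers the compatible gluings of \cite{BBFIPP}.

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Let $X=M'$, let $G$ be the image of the glued submanifolds, and let $Y=G\cup\partial M'$. Then $B=\partial W'$ satisfies (A). Apply Proposition \ref{prop:cut} to a fundamental cycle $a$ of $M'$, for which $\partial a=0$ in $C_{n-1}(X,Y)$.
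\end{proof}

We prove Proposition \ref{prop:cut} by extending cocycles.

\begin{lemma}\label{lem:ext}
Under the assumptions of Proposition \ref{prop:cut}, let $\varphi\in C_b^n(X_G,B)$ be a cocycle with $\|\varphi\|\leq1$. There are a cocycle $\Phi\in C_b^n(X,Y)$ and a cochain $\psi\in C_b^{n-1}(X_G,B)$ such that
\[
p^*\Phi=\varphi+\delta\psi,\qquad\|\psi\|\leq C,\qquad\Phi(a)\leq|a|_1+C|\partial a|_1\quad\text{for all }a\in C_n(X,Y).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
The quotient $C_*(X,Y)/C_*(X_G,B)$ is acyclic, so some $a_0=a+\partial w_0$ lies in $C_n(X_G,B)$. For every $\varphi$ as in Lemma \ref{lem:ext},
\[
\varphi(a_0)=\Phi(a_0)-\psi(\partial a_0)=\Phi(a)-\psi(\partial a)\leq|a|_1+C|\partial a|_1 .
\]
Apply \eqref{eq:HB} to $a_0$ in the pair $(X_G,B)$.
\end{proof}

It remains to prove Lemma \ref{lem:ext}. We may assume that $X$ is connected.

\subsection{Projections to chambers}
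Let $\wt X$ be the universal cover, $\Gamma$ its deck group, and $\wt Y$ the preimage of $Y$. Call the components of the preimage of $G$ \emph{walls}, and the closures of the components of its complement \emph{chambers}. Every wall separates $\wt X$ and has an amenable stabilizer, which preserves both sides. Every chamber $E$ is the universal cover of a component of $X_G$, with deck group the stabilizer $\Gamma_E$, and $E\cap\wt Y$ is the preimage of $B$. For a wall $e\subset E$, let $D_e$ be the closed half-space bounded by $e$ that does not contain $E$.

\begin{lemma}\label{lem:tree}
Suppose that for each chamber $E$ there is a $\Gamma_E$-equivariant chain map $R_E\colon C_k(\wt X)\to\cM_k(E)$, $k\leq n+1$, of norm at most one, such that
\begin{itemize}
\item[\textup{(i)}] $R_E\sigma=0$ if two vertices of $\sigma$ lie in the same half-space $D_e$;
\item[\textup{(ii)}] $R_E$ maps $C_*(\wt Y)$ into $\cM_*(E\cap\wt Y)$;
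\item[\textup{(iii)}] on $C_k(E)$, $k\leq n$, we have $R_E-\id=\partial H_E+H_E\partial$, where $H_E$ is equivariant, has norm at most $C$, and maps $C_*(E\cap\wt Y)$ into $\cM_*(E\cap\wt Y)$.
\end{itemize}
Then the conclusion of Lemma \ref{lem:ext} holds, with $\|\Phi\|\leq1$.
\end{lemma}

\begin{proof}
By choosing one chamber in each orbit and translating, we may assume that $\gamma R_E=R_{\gamma E}\gamma$ for all $\gamma\in\Gamma$, and likewise for $H_E$. Let $\varphi_E$ be the lift of $\varphi$ to $E$, and put
\[
\Phi=\sum_E\varphi_ER_E .
\]
Consider two chambers $E\neq E'$. Let $e$ be the wall of $E$ facing $E'$, and let $e'$ be the wall of $E'$ facing $E$. The corresponding half-spaces $D_e\supset E'$ and $D_{e'}\supset E$ cover $\wt X$. A simplex of dimension at least two has two vertices in one of them. By (i), there is thus at most one chamber with $R_E\sigma\neq0$.

It follows that $\Phi$ is a well-defined invariant cocycle of norm at most one. It vanishes on $\wt Y$ by (ii). If $\sigma$ lies in a chamber $E$, only this chamber contributes to $\Phi(\sigma)$. So by (iii) we can define $\psi$ by the cochains $\varphi_EH_E$.
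\end{proof}

\subsection{Proof of Lemma \ref{lem:ext} in case (A)}
Fix a chamber $E$. Let $\cF$ be the family of path components of $E\cap\wt Y$. Their fundamental groups are the kernels in (A), so they are amenable. Let $\cZ$ be the family of walls of $E$. Each wall lies in a member of $\cF$.

For $x\in\wt X$ define a label by $\lambda(x)=e$ if $x\in D_e$, and $\lambda(x)=x$ if $x$ lies in none of these half-spaces. For a simplex $\sigma$ with vertices $x_0,\dots,x_k$ put
\[
R_E\sigma=h[\lambda(x_0),\dots,\lambda(x_k)]\,\emptyset .
\]
By \eqref{eq:bd} this is an equivariant chain map of norm at most one, and it satisfies (i).

Suppose that $\sigma$ lies in $\wt Y$. If $\sigma$ misses $E$, then all its labels are the same wall. Otherwise, join two of its vertices by a path in $\sigma$ that meets $E$. Replace the excursions of this path into the half-spaces $D_e$ by paths in the walls $e$. We obtain a path in $E\cap\wt Y$ which joins the two labels. In both cases all labels lie in one member $F$ of $\cF$, so $R_E\sigma\in\cM_k(F)$. This proves (ii). If $\sigma$ itself lies in a member of $\cF$, then $F$ is that member. So Lemma \ref{lem:htpy} gives (iii), and Lemma \ref{lem:tree} applies.\qed

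\subsection{Proof of Lemma \ref{lem:ext} in case (B)}
We first work in a punctured manifold, where the half-spaces retract to their walls. We then fill in the punctures with the help of the next lemma.

\begin{lemma}\label{lem:puncture}
Let $X$ be an $n$-manifold, $Y\subset X$, and let $Q\subset\Int X\setminus Y$ be closed and discrete in $X$. Let $\Phi\in C_b^n(X,Y)$ be a cocycle with $|\Phi(\sigma)|\leq1$ for all simplices $\sigma$ disjoint from $Q$. Then
\[
\Phi(a)\leq|a|_1+(n+1)\|\Phi\|\,|\partial a|_1\qquad\text{for all }a\in C_n(X,Y).
\]
\end{lemma}

\begin{proof}
By homogeneity and continuity we may assume that $a$ is integral, hence a sum of $|a|_1$ signed simplices. Among their facets not lying in $Y$, pair off as many cancelling ones as possible. Call the remaining $|\partial a|_1$ facets \emph{free}. The pairing defines a graph whose vertices are the simplices. Treating its components separately, we may assume that the graph is connected and that there are $f$ free facets. We must show that $\Phi(a)\leq|a|_1+(n+1)f\|\Phi\|$.

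Glue the simplices along the paired facets to obtain a $\Delta$-complex $P$ and a map $g\colon P\to X$. The pair $(X,X\setminus Q)$ is $(n-1)$-connected. So we can homotope $g$, relative to the facets in $Y$, until the $(n-1)$-skeleton misses $Q$.

Gluing only along the edges of a spanning tree gives a ball $D$ and a map $D\to P$ that sends $\partial D$ into the $(n-1)$-skeleton. The complement of one open $n$-simplex in $D$ retracts to $\partial D$. This retraction extends to a self-map of $D$, which is homotopic to the identity relative to $\partial D$. Composing with it, we homotope $g$ so that all simplices but one miss $Q$. Modulo $Y$, these homotopies change $a$ by a boundary and by the prisms over the free facets, each of which consists of $n$ simplices. Therefore
\begin{equation}\label{eq:root}
\Phi(a)\leq|a|_1+(1+nf)\|\Phi\| .
\end{equation}
This suffices if $f\geq1$.

Suppose that $f=0$ and the graph contains a cycle. A connected $k$-fold cover of the graph describes a pairing for $ka$, so \eqref{eq:root} gives $k\Phi(a)\leq k|a|_1+\|\Phi\|$. Let $k\to\infty$.

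Finally, if $f=0$ and the graph is a tree, then $a$ is represented by a map $(D,\partial D)\to(X,Y)$. Every multiple of its class is then represented by a single simplex. Since $\Phi$ is bounded, $\Phi(a)=0$.
\end{proof}

Let $Q\subset X\setminus Y$ consist of one point from each component of $X_G$. This set is closed and discrete. We use the superscript $\circ$ for the removal of $Q$ or of its preimage. As $n\geq3$, this does not change fundamental groups.

\emph{Step 1: the punctured manifold.} Fix a chamber $E^\circ$ of $\wt X^\circ$ and one of its walls $e$. The wall is $(n-2)$-connected. The half-space $D_e^\circ$ is a connected, non-compact, oriented $n$-manifold. The obstructions to retracting it to $e$ lie in the groups
\[
H^{k+1}(D_e^\circ,e;\pi_k(e))\cong H^{\lf}_{n-k-1}(D_e^\circ,\partial D_e^\circ\setminus e;\pi_k(e)),\qquad k\geq n-1,
\]
all of which vanish. So the set of retractions $D_e^\circ\to e$ is non-empty. The stabilizer of $e$ acts on it by conjugation. Choose invariant means $m_e$ on these sets, equivariantly in $e$.

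A simplex $\sigma$ meets only finitely many half-spaces $D^\circ_{e_1},\dots,D^\circ_{e_l}$. Retractions $r_1,\dots,r_l$ of these, together with the identity of $E^\circ$, carry $\sigma$ to a simplex of $E^\circ$. Integrate this simplex successively against $m_{e_1},\dots,m_{e_l}$, and average over the $l!$ orders of integration. Call the resulting mean $\rho\sigma$. It is unchanged if further walls are added to the list. Hence $\rho$ is an equivariant chain map of norm at most one, equal to the identity on $C_*(E^\circ)$.

Let $T$ be given by Lemma \ref{lem:T} for the walls of $E^\circ$, and put $R_{E^\circ}=T\rho$. Property (i) of Lemma \ref{lem:tree} holds because $\rho$ moves vertices in $D_e^\circ$ into $e$. A simplex in $\wt Y$ either lies in some $D_e^\circ$, or lies in $E^\circ$ away from the walls and is then fixed by $R_{E^\circ}$. This gives (ii). For (iii), apply Lemma \ref{lem:htpy} to $T$, with $\cF$ the family of walls. The homotopy preserves the walls and vanishes on the rest of $E^\circ\cap\wt Y$.

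Lemma \ref{lem:tree} now gives a cocycle $\Phi^\circ$ on $(X^\circ,Y)$ and a cochain $\psi^\circ$ on $(X_G^\circ,B)$ with
\[
\|\Phi^\circ\|\leq1,\qquad\|\psi^\circ\|\leq C,\qquad p^*\Phi^\circ=\varphi+\delta\psi^\circ\ \text{ on }X_G^\circ .
\]

\emph{Step 2: filling the punctures.} We define an equivariant chain map $\kappa\colon C_k(\wt X)\to\cM_k(\wt X^\circ)$, $k\leq n+1$, by induction on $k$. If $\sigma$ lies in $\wt X^\circ$, put $\kappa\sigma=\sigma$. For one simplex $\sigma$ in each remaining orbit, let $\kappa\sigma$ be a filling of $\kappa\partial\sigma$ given by \eqref{eq:fill}, taken in $E^\circ$ if $\sigma$ lies in a chamber $E$. Then $\|\kappa\|\leq C$. By Lemma \ref{lem:htpy}, on each chamber $\kappa$ is homotopic to the identity through a homotopy $H$ that has norm at most $C$ and vanishes on $E^\circ$.

Put $\Phi=\Phi^\circ\kappa$ and $\psi=\varphi H+\psi^\circ\kappa$. These cochains vanish on $Y$ and $B$ respectively, have norm at most $C$, and satisfy $p^*\Phi=\varphi+\delta\psi$. Moreover $|\Phi|\leq1$ on simplices disjoint from $Q$. Lemma \ref{lem:puncture} gives the remaining inequality.\qed

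\section{Superadditivity II: infinitely many hypersurfaces}\label{sec:infinite}

In this section every $\pi_1(V_j)$ is amenable and injects into $\pi_1(M)$. These properties are inherited by every open subset of $M$ that contains $V_j$. Cutting along one $V_j$ at a time would let the errors compound. Instead, we decompose the cycle into finite chains that can be cut independently.

\begin{prop}\label{prop:decomp}
Let $c$ be a locally finite relative $n$-cycle of $(M,\partial M)$ with $|c|_1<\infty$, and let $\eps>0$. There are an exhaustion $\emptyset=K_0\subset K_1\subset\cdots$ of $M$ by compact sets and finite chains $z_m$ in $U_m=M\setminus K_m$ such that
\begin{enumerate}
\item each $V_j$ is contained in or disjoint from each $K_m$;
\item $c=\sum_{m\geq0}z_m$, and no $\partial z_m$ crosses $V$;
\item $\sum_{m\geq1}|z_m|_1\leq C\eps$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
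Apply Proposition \ref{prop:decomp} to a fundamental cycle $c$ of finite norm. For $m\geq1$ apply Proposition \ref{prop:cut}, case (A), to $z_m$ with $X=U_m$ and $G=Y=V\cap U_m$. We get a chain $w_m$ in $U_m$ such that, modulo $V$, the chain $z_m'=z_m+\partial w_m$ does not cross $V$ and
\[
|z_m'|_1\leq C|z_m|_1+2^{-m}\eps .
\]

By (2) and (3), we have $|z_0|_1\leq|c|_1+C\eps$, and $|\partial z_0|_1\leq C\eps$ modulo $\partial M$. Apply Proposition \ref{prop:cut} to $z_0$ with $X=M$, $G=V$ and $Y=V\cup\partial M$. As in Section \ref{sec:finite}, this is allowed by (a) or (b). We get $z_0'=z_0+\partial w_0$, not crossing $V$, with $|z'_0|_1\leq|c|_1+C\eps$.

The sums $c'=\sum_mz'_m$ and $w=\sum_mw_m$ are locally finite, and $c'=c+\partial w$ modulo $V\cup\partial M$. So $c'$ lifts to a fundamental cycle of $(W,\partial W)$ of norm at most $|c|_1+C\eps$. Hence $\|W,\partial W\|\leq\|M,\partial M\|$, and part (1) gives the reverse inequality.
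\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
Choose the $K_m$ inductively so that (1) holds, every simplex of $c$ that meets $K_m$ lies in $K_{m+1}$, and the simplices of $c$ disjoint from $K_1$ have total norm less than $\eps$. Let $c_m$ be the part of $c$ formed by the simplices that meet $K_{m+1}$ but not $K_m$. This is a finite chain in $K_{m+2}\setminus K_m$, and $\sum_{m\geq1}|c_m|_1<\eps$.

Write $\equiv$ for equality modulo chains in $\partial M$. Let $b_m$ be $\partial(c_0+\dots+c_{m-1})$ with the simplices in $\partial M$ deleted, so that $b_0=0$ and
\[
\partial c_m\equiv b_{m+1}-b_m,\qquad b_m\equiv-\partial\sum_{k\geq m}c_k .
\]
The two descriptions of $b_m$ show that it is supported in $K_{m+1}\setminus K_m$. We shall move $b_m$ at small cost to a chain that does not cross $V$.

Fix $m\geq1$ and put
\[
X=U_m,\qquad G=V\cap(K_{m+1}\setminus K_m),\qquad G'=V\cap U_{m+1},\qquad Y=X\setminus G' .
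\]
Thus $V\cap X$ is the disjoint union of $G$ and $G'$, and $Y$ is an open set containing $G$. The set $B$ is the complement in $X_G$ of the $\pi_1$-injective hypersurface $G'$. Its components are therefore $\pi_1$-injective in $X_G$, and condition (A) holds.

Both $b_m$ and $X\cap\partial M$ lie in $Y$. So the boundary of $c_m$ in $C_*(X,Y)$ is represented by $b_{m+1}$, which is disjoint from $G$. Proposition \ref{prop:cut} gives a chain $a_m$ in $U_m$ that does not cross $G$, such that
\[
b_m':=b_{m+1}-\partial a_m\ \text{ lies in }Y,\qquad|a_m|_1\leq C|c_m|_1+2^{-m}\eps .
\]
The chain $b'_m$ does not cross $G$, because neither $b_{m+1}$ nor $a_m$ does. It is disjoint from $G'$, because it lies in $Y$. Hence it does not cross $V$.

Put $u_m=a_m-c_m$ for $m\geq1$, and $u_0=0$, $b_0'=0$. Then $u_m$ is a finite chain in $U_m$, and
\[
b_m-\partial u_m\equiv b_m',\qquad\sum_m|u_m|_1\leq C\eps .
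\]
Define $z_m=c_m+u_m-u_{m+1}$. These chains lie in $U_m$, add up to $c$, and satisfy (3). Finally, $\partial z_m\equiv b'_{m+1}-b'_m$, and simplices in $\partial M$ do not cross $V$. This proves (2).
\end{proof}

\begin{proof}[Proof of the equality in Theorem \ref{thm:gromov}]
The groups $\pi_1(Z_j)$ are amenable, since they inject into $\pi_1(N)$ with amenable image. Let $P$ be the union of a locally finite family of disjoint closed tubular neighbourhoods of the $Z_j$, and put $W_0=N\setminus\Int P$. Each component $S$ of $\partial P$ covers some $Z_j$ with degree at most two. So $S$ is a two-sided, $\pi_1$-injective hypersurface with amenable fundamental group, even if $Z_j$ is one-sided. Cutting along $\partial P$, Theorem \ref{thm:main}(2) gives
\[
\|N\|=\|W_0,\partial W_0\|+\|P,\partial P\|\geq\|W_0,\partial W_0\| .
\]

On the other hand, $N\setminus Z$ is obtained by gluing to $W_0$ the cylinders $S\times[k,k+1]$, for all $S$ and all integers $k\geq0$. A closed manifold of positive dimension with amenable fundamental group has simplicial volume zero \cite{G}. Triangulating the prisms over a fundamental cycle of $S$ then shows that each cylinder has relative simplicial volume zero. Theorem \ref{thm:main}(1) gives $\|N\setminus Z\|\leq\|W_0,\partial W_0\|\leq\|N\|$. The reverse inequality was proved in Section \ref{sec:sub}.
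\end{proof}

\end{document}
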